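\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\g}{\mathfrak g}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}

\title{Invariant valuations of finite regularity on Lie groups}
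\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernig, Faifman, and Kotrbat\'y proved that a Lie group has a bi-invariant riemannian metric as soon as it carries a smooth bi-invariant valuation that is not a combination of the Euler characteristic and the Haar measure. We determine, in every dimension, exactly how much smoothness this requires. For valuations of class $C^r$, $r\geq1$ an integer, the statement holds in dimension $n$ if and only if $n\leq 4r+1$. This follows from a sharp regularity threshold above which the general linear group acts properly on non-zero translation-invariant valuations of a given degree. We also find the exact range of regularity of bi-invariant valuations on every connected Lie group of exponential growth and on the euclidean motion groups. The latter show that no fixed number of derivatives suffices, even for connected groups.
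\end{abstract}

\maketitle

\section{Introduction}

Ever since Hadwiger characterized the intrinsic volumes, valuation theory has been concerned with the invariants of a given group. A valuation on an $n$-dimensional real vector space $V$ is a complex-valued function $\phi$ on convex bodies such that
\[
\phi(K\cup L)=\phi(K)+\phi(L)-\phi(K\cap L)
\]
whenever $K\cup L$ is convex. The continuous, translation-invariant, $k$-homogeneous valuations form a Banach space $\Val_k(V)$, on which $\GL(V)$ acts by $(g\phi)(K)=\phi(g^{-1}K)$. Following Alesker, $\phi$ is called smooth if its orbit map $g\mapsto g\phi$ is smooth. Every compact subgroup of $\GL(V)$ has smooth invariant valuations in all degrees. Non-compact groups may have invariant valuations too, but these tend to be singular, as is the case for the indefinite orthogonal groups \cite{AF,BF17}.

Bernig, Faifman, and Kotrbat\'y recently turned this observation into a theorem. With them, we call a valuation on a Lie group $G$ \emph{non-obvious} if it lies outside the span of the Euler characteristic and a left Haar measure. They proved that if $G$ is connected and has a smooth non-obvious bi-invariant valuation, then it has a bi-invariant riemannian metric \cite[Theorem B]{BFK1}. In \cite[Theorem A]{BFK2} they removed the connectedness assumption. To this end they showed, using a theorem of Fresnel and van der Put, that every non-zero smooth element of $\Val_k(V)$, $1\leq k\leq n-1$, has a compact stabilizer \cite[Theorem 8.11]{BFK2}. As they point out in \cite{BFK1}, some regularity is needed: the pseudo-riemannian intrinsic volumes \cite{BFS} are bi-invariant generalized valuations on any semisimple group. The purpose of this paper is to locate the exact borderline.

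For real $s\geq0$, let $\Val_k^s(V)$ be the space of those $\phi\in\Val_k(V)$ whose orbit map is of class $C^s$. For non-integer $s$ this is meant in the H\"older sense. A non-obvious left-invariant generalized valuation on a Lie group $G$ of dimension $n$ has a non-zero principal symbol. This is a translation-invariant generalized valuation of some degree $1\leq k\leq n-1$ on the Lie algebra $\g$, see Section \ref{ss:symbols}. We say that the valuation is \emph{of class $C^s$} if its symbol belongs to $\Val^s_k(\g)$. No condition is imposed on the remaining terms, and smooth valuations are of class $C^s$ for all $s$. Put
\[
S(G)=\{s\geq0: G\text{ has a non-obvious bi-invariant valuation of class }C^s\}.
\]
Our results are expressed through the increasing sequence of intervals
\[
I_\rho=\begin{cases}
[0,1)&\text{if }\rho=1,\\
[0,\rho/2)&\text{if }\rho\geq2\text{ is even},\\
[0,\rho/2]&\text{if }\rho\geq3\text{ is odd}.
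\end{cases}
\]

\begin{MainTheorem}\label{mthm:groups}
Let $G$ be a Lie group of dimension $n\geq2$, not necessarily connected. If $G$ admits a bi-invariant riemannian metric, then $S(G)=[0,\infty)$. Otherwise
\[
S(G)\subset I_{\lfloor n/2\rfloor},
\]
and for every $n$ equality holds for a group of the form $\R^n\rtimes\mathbb Z$.
\end{MainTheorem}

Thus, for an integer $r\geq 1$, smoothness in \cite[Theorem A]{BFK2} can be replaced by $C^r$ if and only if $n\leq4r+1$. In the extremal examples, the valuation on the identity component coincides with its symbol. Theorem \ref{mthm:groups} is a consequence of our second main result, which is sharp in each degree separately.

\begin{MainTheorem}\label{mthm:linear}
Let $1\leq k\leq n-1$, $\rho=\min(k,n-k)$, and $s\geq0$.
\begin{enumerate}
\item If $s\notin I_\rho$, then $\GL(V)$ acts properly on $\Val^s_k(V)\setminus\{0\}$. That is, if $\phi_j$ and $g_j\phi_j$ converge in $\Val_k^s(V)$ to non-zero limits, then $(g_j)$ is relatively compact in $\GL(V)$. In particular, all stabilizers are compact.
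\item If $s\in I_\rho$, then some non-zero element of $\Val_k^s(V)$ is invariant under a non-trivial unipotent one-parameter group.
\item If $g\in\GL(V)$ fixes a non-zero element of $\Val_k^1(V)$, then all eigenvalues of $g$ have modulus one.
\end{enumerate}
\end{MainTheorem}

Finally we return to connected groups, the setting of \cite{BFK1}. Such a group has exponential volume growth precisely when some $\Ad_g$ has an eigenvalue of modulus different from one, and polynomial growth otherwise \cite{Gu}.

\begin{MainTheorem}\label{mthm:connected}
Let $G$ be a connected Lie group of dimension at least $2$.
\begin{enumerate}
\item If $\g$ is simple and non-compact, then $S(G)=[0,\frac12]$.
\item In all other cases $S(G)\supset[0,1)$, with equality if $G$ has exponential growth.
\item If $G=\mathrm{SO}(b)\ltimes\R^b$, $b\geq2$, is the euclidean motion group, then $S(G)=I_{b-1}$.
\end{enumerate}
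\end{MainTheorem}

By (iii), for no finite $r$ does \cite[Theorem B]{BFK1} extend to $C^r$ valuations in all dimensions. We do not determine $S(G)$ for a general connected group of polynomial growth. If such a group has no bi-invariant metric, we only obtain $[0,1)\subset S(G)\subset I_{\lfloor n/2\rfloor}$.

The proof of Theorem \ref{mthm:linear}(i) in Section \ref{s:proper} is independent of \cite{BFK1,BFK2}. It adapts to a non-unitary representation the classical proof of the Howe--Moore theorem \cite{HM} by the Cartan decomposition, Mautner's lemma, and the action of $\SL_2(\R)$ on the punctured plane. The examples in Section \ref{s:examples} are Monge--Amp\`ere integrals of the support function, a source of valuations that goes back to Alesker \cite{Al19}. The new point is to spread the weight along unipotent orbits and to estimate the outcome sharply. In Section \ref{s:hyperbolic} we encode a valuation by a symmetric double form, as in \cite{FW,BFK1}. We estimate this form by evaluating the valuation on exponentials, a device used by Knoerr \cite{Kno}. Section \ref{s:groups} contains the applications to Lie groups.

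\section{Preliminaries}

\subsection{Translation-invariant valuations}

Throughout, $n\geq2$, $1\leq k\leq n-1$, and $m=n-k$. We write $\Val_k=\Val_k(V)$. Fix a euclidean structure on $V$ with unit ball $B$ and put $\|\phi\|=\sup_{K\subset B}|\phi(K)|$. Another choice gives an equivalent norm. The norm $\|\phi\|_s$ on $\Val^s_k$ is the $C^s$-norm of the orbit map on a fixed closed coordinate ball around the identity. The letter $C$ denotes constants that may change from line to line.

The support function of $K$ is the function $h_K$ on $V^*$, and $\calK^\infty_+$ is the class of smooth convex bodies with positive curvature. The polarization
\begin{equation}\label{eq:polarization}
\bar\phi(K_1,\dots,K_k)=\frac1{k!}\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}\phi\Big(\sum_{j\in J}K_j\Big)
\end{equation}
of $\phi\in\Val_k$ is Minkowski linear in each argument \cite[Section 6.3]{Sch}. It therefore extends multilinearly to the complex span of the support functions, which contains all smooth $1$-homogeneous functions on $V^*\setminus\{0\}$.

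The even and the odd part of $\Val_k$ are infinite-dimensional. By Alesker's irreducibility theorem \cite{Al01}, neither has a non-trivial closed $\GL(V)$-invariant subspace, and the mixed volumes $\psi_A=V(\bullet[k],A[m])$, $A\in\calK_+^\infty$, span a dense subspace of $\Val_k$.

For $X\in\mathfrak{gl}(V)$ let $X\phi=\frac d{dt}\big|_{t=0}e^{tX}\phi$ and $\Delta_X\phi=e^X\phi-\phi$. If $\phi\in\Val^s_k$ and $r=\lfloor s\rfloor$, then $\Delta_X^r\phi=\int_{[0,1]^r}e^{(t_1+\dots+t_r)X}X^r\phi\,dt$. Applying $\Delta_X$ once more gives
\begin{equation}\label{eq:differences}
\|\Delta^N_X\phi\|\leq C|X|^s\|\phi\|_s,\qquad N=\lfloor s\rfloor+1,\quad |X|\leq1.
\end{equation}
If $s$ is an integer, the left-hand side is even $o(|X|^s)$ as $X\to0$, uniformly for $\phi$ in compact subsets of $\Val_k^s$. This is because the action on $\Val_k$ is strongly continuous.

\subsection{Generalized valuations and their symbols}\label{ss:symbols}

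We use the following facts from \cite{AB} and \cite[Sections 1 and 2]{BF16}, written in the notation of \cite{BFK1}. Let $M$ be an $n$-manifold with cosphere bundle $\pi:\p_M\to M$ and contact form $\alpha$. Generalized valuations on $M$ correspond bijectively to pairs $\{c,\tau\}$, where $c$ is a generalized function on $M$ and $\tau$ is a generalized $n$-form on $\p_M$, twisted by the orientation bundle of $M$, such that
\[
d\tau=0,\qquad\alpha\wedge\tau=0,\qquad\pi_*\tau=dc.
\]
The Euler characteristic is $\{1,0\}$, and a smooth measure $\mu$ is $\{0,\pi^*\mu\}$. Every generalized twisted $(n-1)$-form $\omega$ defines a generalized valuation $[[0,\omega]]=\{\pi_*\omega,D\omega\}$, which for smooth $\omega$ is integration of $\omega$ over the normal cycle. Here $D\omega=d(\omega+\alpha\wedge\beta)$ is the Rumin differential, where $\alpha\wedge\beta$ is the unique solution of the linear algebraic equation
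\begin{equation}\label{eq:rumin}
\alpha\wedge(d\omega+d\alpha\wedge\beta)=0.
\end{equation}
Finally, $\Val_k(V)$ embeds continuously and $\GL(V)$-equivariantly into the generalized valuations on $V$. The image of $\psi$ is $\{0,\tau_\psi\}$, where $\tau_\psi$ is a generalized $m$-form on the sphere $\p_+(V^*)$ with values in $\wedge^kV^*\otimes\ori(V)$.

Now let $\phi=\{c,\tau\}$ be a left-invariant generalized valuation on a Lie group $G$ of dimension $n$. Then $c$ is constant. In the left trivialization $\p_G=G\times\p_+(\g^*)$ we have $\tau=\sum_{j=0}^{n-1}\tau_j$, where $\tau_j$ is a generalized $j$-form on $\p_+(\g^*)$ with values in $\wedge^{n-j}\g^*\otimes\ori(\g)$. Moreover
\begin{equation}\label{eq:d}
(d\tau)_{j+1}=d\tau_j\pm\partial^*\tau_{j+1},
\end{equation}
where $\partial^*$ is the Chevalley--Eilenberg differential on $\wedge^\bullet\g^*$. If $\tau=\tau_0$, then $\tau_0$ is constant and $\phi$ is obvious. Otherwise let $m\geq1$ be maximal with $\tau_m\neq0$. Then $d\tau_m=0$ and $\alpha\wedge\tau_m=0$, and $\pi_*\tau_m=0$ since $dc=0$. So $\{0,\tau_m\}$ is a non-zero translation-invariant generalized valuation of degree $k=n-m$ on the vector space $\g$. This is the \emph{principal symbol} of $\phi$. If $\phi$ is bi-invariant, its symbol is $\Ad_G$-invariant, because conjugations respect the product decomposition of $\p_G$.

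\begin{Lemma}\label{lem:lift}
Let $\psi\in\Val_k(\g)$ be non-zero and $\Ad_G$-invariant. Then $\psi$ is the symbol of a bi-invariant generalized valuation on $G$ in each of the following cases:
\begin{enumerate}
\item $\partial^*\tau_\psi=0$;
\item $\psi=[[0,\omega]]$ for an $\Ad_G$-invariant generalized $(m-1)$-form $\omega$ on $\p_+(\g^*)$ with values in $\wedge^k\g^*\otimes\ori(\g)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (i), the left-invariant form $\tau_\psi$ on $\p_G$ is closed by \eqref{eq:d}, and we take $\{0,\tau_\psi\}$. In case (ii), we regard $\omega$ as a bi-invariant form on $\p_G$ and take $[[0,\omega]]$. The contact form is the same for $G$ and for $\g$, and the two exterior differentials differ by $\pm\partial^*$, which raises the degree in $\g^*$. Comparing the terms of lowest degree in \eqref{eq:rumin}, we see that the two Rumin differentials of $\omega$ differ by terms of degree greater than $k$ in $\g^*$.
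\end{proof}

\section{Properness of the linear action}\label{s:proper}

We begin with an elementary bound for the growth of the representation.

\begin{Lemma}\label{lem:growth}
For $g\in\GL(V)$ and $\phi\in\Val_k$ one has $\|g\phi\|\leq C\|\wedge^kg^{-1}\|\,\|\phi\|$, where $C$ depends only on $n$.
\end{Lemma}

\begin{proof}
Let $\sigma_1\geq\dots\geq\sigma_n$ be the singular values of $g^{-1}$ and let $K\subset B$. Then $g^{-1}K$ lies in a box with sides $2\sigma_i$. For each $i<k$, cut this box into $\lceil\sigma_i/\sigma_k\rceil$ equal slabs orthogonal to the $i$-th axis. By the valuation property, $\phi(g^{-1}K)$ is a signed sum of at most $\prod_{i<k}4\sigma_i/\sigma_k$ values of $\phi$ on convex bodies, each contained in a cube of side $2\sigma_k$. Each value is bounded by $(\sqrt n\sigma_k)^k\|\phi\|$. Hence $|\phi(g^{-1}K)|\leq C\sigma_1\cdots\sigma_k\|\phi\|$.
\end{proof}

Let $\calO\subset\mathfrak{gl}(V)$ be the set of nilpotent operators of rank one. Its elements are the maps $w\otimes\eta:v\mapsto\eta(v)w$ with $w\neq0$, $\eta\neq0$, and $\eta(w)=0$.

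\begin{Lemma}\label{lem:transvection}
Let $\phi\in\Val_k^1$ and $X\in\calO$. If $t\mapsto e^{tX}\phi$ is a polynomial, then $\phi=0$.
\end{Lemma}

\begin{proof}
The leading coefficient of the polynomial is fixed by all $e^{tX}$. It is a linear combination of finitely many $e^{tX}\phi$, so it lies in $\Val_k^1$. We may thus assume that $e^{tX}\phi=\phi$ for all $t$.

Write $X=w\otimes\eta$ and take $Y=w'\otimes\eta'\in\calO$ with $\eta(w')\eta'(w)\neq0$. Then $V=\Span\{w,w'\}\oplus(\ker\eta\cap\ker\eta')$. Identify the first summand with $\R^2$ using the basis $w,w'$, and let $\SL_2(\R)$ act on it in the standard way and trivially on the second summand. This group contains all $e^{tY}$, and the stabilizer of $w$ in it is $\{e^{tX}\}$. Hence $\Phi(gw)=g\phi$ defines an $\SL_2(\R)$-equivariant $C^1$ map $\Phi:\R^2\setminus\{0\}\to\Val_k$.

For $R\geq1$, the element $a_R=\diag(R,R^{-1})$ acts on $\Val_k$ with norm at most $CR$ by Lemma \ref{lem:growth}. Differentiating $\Phi(x,y)=a_R\Phi(x/R,Ry)$ in $x$, we obtain for $y\neq0$
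\begin{equation}\label{eq:Phi}
\|\partial_1\Phi(x,y)-\partial_1\Phi(x',y)\|\leq C\|\partial_1\Phi(x/R,Ry)-\partial_1\Phi(x'/R,Ry)\|.
\end{equation}
First take $x,x'>0$ and $y=1/R$, and let $R\to\infty$. The right-hand side tends to zero, so $\Phi$ is affine on the ray through $w$. By equivariance it is affine on every open ray from the origin. Thus $\Phi=\Phi_0+\Phi_1$, where $\Phi_i$ is positively homogeneous of degree $i$. Both summands are $C^1$, since $\Phi_1(v)=\Phi(2v)-\Phi(v)$.

Next fix $y\neq0$. As $R\to\infty$,
\[
\partial_1\Phi(x/R,Ry)=R^{-1}\partial_1\Phi_0(x/R^2,y)+\partial_1\Phi_1(x/R^2,y)\longrightarrow\partial_1\Phi_1(0,y).
\]
The limit does not depend on $x$. By \eqref{eq:Phi}, $\Phi(\bullet,y)$ is affine, and by equivariance $\Phi$ is affine on every line that misses the origin. In particular $e^{tY}\phi=\Phi(w+t\eta'(w)w')$ is affine in $t$, that is,
\begin{equation}\label{eq:affine}
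e^{tY}\phi=(1-t)\phi+te^Y\phi,\qquad t\in\R.
\end{equation}
The operators $Y$ considered are dense in $\calO$, so \eqref{eq:affine} holds for all $Y\in\calO$. As $\calO$ is invariant under conjugation, it also holds with $g\phi$ in place of $\phi$, for any $g\in\GL(V)$.

By Gaussian elimination, there are fixed $Y_1,\dots,Y_l\in\calO$ such that every $g\in\SL(V)$ has the form $e^{t_1Y_1}\cdots e^{t_lY_l}$. Then $g\phi=\prod_i(1-t_i+t_ie^{Y_i})\phi$. So the $\SL(V)$-orbit of $\phi$ spans a finite-dimensional space, and by homogeneity so does its $\GL(V)$-orbit. The irreducibility theorem gives $\phi=0$.
\end{proof}

For $g\in\GL(V)$ with singular values $\sigma_1\geq\dots\geq\sigma_n$ we put
\[
\kappa(g)=\frac{\sigma_1}{\sigma_n},\qquad\kappa_k(g)=\|\wedge^kg\|\,\|\wedge^kg^{-1}\|=\frac{\sigma_1\cdots\sigma_k}{\sigma_{n-k+1}\cdots\sigma_n}.
\]

\begin{Proposition}\label{prop:proper}
Let $\rho\geq1$ be an integer, let $s\notin I_\rho$, and let $g_j\in\GL(V)$ satisfy $\kappa_k(g_j)\leq C\kappa(g_j)^\rho$. If $\phi_j\to\phi\neq0$ and $\psi_j=g_j\phi_j\to\psi\neq0$ in $\Val_k^s$, then $(g_j)$ is relatively compact in $\GL(V)$.
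\end{Proposition}

\begin{proof}
Suppose that $\kappa(g_j)\to\infty$ along a subsequence. For each $j$ choose orthonormal bases $(u_i)$, $(v_i)$ with $g_ju_i=\sigma_iv_i$, and put $X_j=u_n\otimes u_1^*$ and $Y_j=v_1\otimes v_n^*$. Then
\[
|g_jX_jg_j^{-1}|=|g_j^{-1}Y_jg_j|=\kappa(g_j)^{-1}.
\]
We may assume that $X_j\to X\in\calO$ and $Y_j\to Y\in\calO$. Let $N=\lfloor s\rfloor+1$ and fix $t,t'\in\R$. We have
\[
\Delta^N_{tX_j}\phi_j=g_j^{-1}\Delta^N_{tg_jX_jg_j^{-1}}\psi_j,\qquad
\Delta^N_{t'Y_j}\psi_j=g_j\Delta^N_{t'g_j^{-1}Y_jg_j}\phi_j.
\]
By Lemma \ref{lem:growth} and \eqref{eq:differences}, for large $j$,
\[
\|\Delta^N_{tX_j}\phi_j\|\,\|\Delta^N_{t'Y_j}\psi_j\|\leq\epsilon_j\,\kappa_k(g_j)\,\kappa(g_j)^{-2s}\leq C\epsilon_j\,\kappa(g_j)^{\rho-2s},
\]
where $\epsilon_j$ is bounded, and tends to zero if $s$ is an integer. Since $s\notin I_\rho$, either $2s>\rho$, or $2s=\rho$ and $s$ is an integer. In both cases we get $\|\Delta^N_{tX}\phi\|\,\|\Delta^N_{t'Y}\psi\|=0$.

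As $t$ and $t'$ are arbitrary, one of the two factors vanishes identically. A continuous function on $\R$ all of whose $N$-th differences vanish is a polynomial. Hence $e^{tX}\phi$ or $e^{tY}\psi$ is a polynomial in $t$. Since $s\geq1$, this contradicts Lemma \ref{lem:transvection}.

Thus $\kappa(g_j)$ is bounded, and $g_j=\lambda_jg'_j$ with $\lambda_j>0$ and $(g_j')$ relatively compact. From $\psi_j=\lambda_j^{-k}g_j'\phi_j$ we see that $\lambda_j$ stays away from $0$ and $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:linear}(i)]
After cancelling common factors we find $\kappa_k(g)\leq\kappa(g)^{\min(k,n-k)}$ for all $g$. Now apply Proposition \ref{prop:proper}.
\end{proof}

\section{Valuations with unipotent symmetry}\label{s:examples}

\subsection{Hessian integrals}

The Hessian $D^2h_K(\xi)$ of $K\in\calK_+^\infty$ is a positive semi-definite bilinear form on $V^*$ whose kernel contains $\xi$. For $Z\in C_c^\infty(V^*\setminus\{0\},\wedge^kV^*\otimes\wedge^kV^*)$ put
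\[
\phi_Z(K)=\int_{V^*}\langle Z,\wedge^kD^2h_K\rangle\,d\xi,
\]
where $\langle v_1\wedge\dots\wedge v_k\otimes v'_1\wedge\dots\wedge v_k',\wedge^kD^2h\rangle=\det(D^2h(v_i,v_j'))$. If $Z=\zeta\,\theta\otimes\theta'$ with constant $\theta,\theta'$, then $\phi_Z(K)$ is up to sign the integral over the graph of $\nabla h_K$ of the form $\zeta\,\theta\wedge\iota_{\theta'}d\xi$ on $V\times V^*$. Integrating this form along the rays of $V^*$ gives a smooth translation-invariant form on $V\times\p_+(V^*)$, whose integral over the normal cycle of $K$ is $\phi_Z(K)$. Hence $\phi_Z$ extends to a smooth element of $\Val_k$. A change of variables gives $g\phi_Z=\phi_{gZ}$, where $g$ acts naturally on the tensor-valued density $Z\,d\xi$. Consequently $X\phi_Z=\phi_{XZ}$ for $X\in\mathfrak{gl}(V)$.

We will need a weighted version, in curvilinear coordinates, of the classical bound of the Monge--Amp\`ere mass by the volume of the gradient image.

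\begin{Lemma}\label{lem:MA}
Let $Q\subset\R^n$ be a compact box, $\Psi:Q\to V^*\setminus\{0\}$ a smooth map, and $c_1,\dots,c_n>0$ such that $|\partial_i\Psi|\leq c_i$ and $|\partial_i\partial_j\Psi|\leq\sqrt{c_ic_j}$. If $K\in\calK_+^\infty$ and $K\subset B$, then every minor of the matrix
\[
M_{ij}=(c_ic_j)^{-1/2}\,D^2h_K(\Psi)(\partial_i\Psi,\partial_j\Psi)
\]
is bounded in $L^1(Q)$ by a constant depending only on $Q$.
\end{Lemma}

\begin{proof}
Let $H(q)=h_K(\Psi(q))+n\sum_ic_iq_i^2$. Since $|\nabla h_K|\leq1$, we have $|\partial_iH|\leq Cc_i$ and
\[
(c_ic_j)^{-1/2}\partial_i\partial_jH=M_{ij}+E_{ij}+2n\delta_{ij},\qquad|E_{ij}|\leq1.
\]
This matrix is positive definite and dominates $M\geq0$. Fix $I\subset\{1,\dots,n\}$ and the variables $q_i$, $i\notin I$. The gradient of $H$ in the remaining variables is injective, and its image has volume at most $C\prod_{i\in I}c_i$. Therefore
\[
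\int\det M_{II}\,dq_I\leq\prod_{i\in I}c_i^{-1}\int\det(D^2H)_{II}\,dq_I\leq C.
\]
This bounds the principal minors. For the others, use $2|\det M_{IJ}|\leq\det M_{II}+\det M_{JJ}$.
\end{proof}

\subsection{The construction}\label{ss:construction}

Let $d\in\{1,2\}$, $b>d$, and $b',b''\geq0$. Consider
\[
V^*=\wedge^d\R^b\oplus\R^{b'}\oplus\R^b\oplus\R^{b''}\ni\xi=(x,x',y,y').
\]
Let $L$ be the sum of the first two summands, $k=\dim L$, and $\theta$ a unit vector in $\wedge^kL$. Choose non-negative functions $\beta\in C_c^\infty(1,4)$ and $\gamma\in C_c^\infty(-1,1)$ with $\beta\not\equiv0$ and $\gamma(0)>0$. Define
\begin{equation}\label{eq:example}
\begin{aligned}
\zeta(\xi)&=\beta(|y|^2)\,\gamma(|x\wedge y|^2+|x'|^2+|y'|^2),\\
\phi(K)&=\int_{V^*}\zeta\,\det(D^2h_K|_L)\,d\xi,\qquad K\in\calK_+^\infty.
\end{aligned}
\end{equation}
The weight $\zeta$, the measure $d\xi$, and the tensor $\theta\otimes\theta$ are preserved by $\mathrm O(b)$ and by the unipotent maps
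\begin{equation}\label{eq:shear}
(x,x',y,y')\mapsto(x+v\wedge y,x',y,y'),\qquad v\in\wedge^{d-1}\R^b.
\end{equation}
So $\phi$ is invariant under the dual transformations of $V$. Moreover $\phi(B)>0$, since $D^2h_B(\xi)$ is positive definite on $L$ for $\xi\notin L$.

\begin{Proposition}\label{prop:example}
Let $\rho=b-d+1$. Then $\phi$ extends to a valuation that lies in $\Val_k^s$ for all $s\in I_\rho$.
\end{Proposition}

\begin{proof}
Using a dyadic partition of unity, write $\zeta=\zeta_0+\sum_T\zeta_T$. Here $T$ runs over all sufficiently large powers of $2$, the function $\zeta_0\geq0$ has compact support, and $\zeta_T=\zeta\cdot\vartheta(|x|/T)$ with a fixed $0\leq\vartheta\in C_c^\infty(\frac12,2)$. Let $\phi_T=\phi_Z$ for $Z=\zeta_T\,\theta\otimes\theta$, and define $\phi_0$ likewise. We claim that for any $X_1,\dots,X_j\in\mathfrak{gl}(V)$,
\begin{equation}\label{eq:dyadic}
\|X_1\cdots X_j\phi_T\|\leq CT^{2j-\rho}.
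\end{equation}
Here and below the constants do not depend on $T$.

\emph{Step 1: coordinates on the support.} Split $\spt\zeta_T$ into finitely many parts, according to which coordinate of $x$ is largest in absolute value and to its sign. After a signed permutation of the basis of $\R^b$, it suffices to treat the part on which this coordinate is the coefficient of $e_1\wedge\dots\wedge e_d$, and is positive. Let $E=\Span\{e_{d+1},\dots,e_b\}$. We can write uniquely
\begin{equation}\label{eq:coordinates}
x=Tt\,a_1\wedge\dots\wedge a_d+l,\qquad y=\sum_{i=1}^dz_ia_i+\frac uT,\qquad a_i=e_i+p_i,
\end{equation}
with $p_i,u\in E$, where $l\in\wedge^2E$ if $d=2$, and $l=0$ if $d=1$. Then $t\in[1/C,2]$, and $p$ and $z$ are bounded. Furthermore
\[
x\wedge y=t\,a_1\wedge\dots\wedge a_d\wedge u+l\wedge y
\]
is bounded. Its component in $e_1\wedge\dots\wedge e_d\wedge E$ is $t\,e_1\wedge\dots\wedge e_d\wedge u$, so $u$ is bounded. Since $|y|\geq1$, we get $|z|\geq1/C$ for large $T$. Now $l\wedge y$ is bounded, and its component in $\wedge^2E\wedge e_i$ is $z_il\wedge e_i$. So $l$ is bounded as well.

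Thus our part of the support lies in $\Psi(Q)$, where $\Psi(q)=\xi$ is defined by \eqref{eq:coordinates} and $q=(t,p,l,x',z,u,y')$ ranges over a box $Q$ that is independent of $T$ and on which $t\geq1/C$. The second derivatives of $\Psi$ in $(t,p)$ are $O(T)$, the mixed ones in $p$ and $z$ are $O(1)$, and all others vanish. Hence Lemma \ref{lem:MA} applies with the weights
\[
c=CT\text{ for }t,p,\qquad c=C\text{ for }l,x',z,y',\qquad c=C/T\text{ for }u.
\]

\emph{Step 2: a frame of $L$.} For $v\in V^*$ put
\[
|v|_q^2=\min\Big\{\sum_ic_i\lambda_i^2: v-\sum_i\lambda_i\partial_i\Psi(q)\in\R\Psi(q)\Big\}.
\]
Let $K\in\calK_+^\infty$, $K\subset B$. Since $\xi$ lies in the kernel of $D^2h_K(\xi)$, the Cauchy--Binet formula and Lemma \ref{lem:MA} give, at $\xi=\Psi(q)$,
\begin{equation}\label{eq:CB}
|\det(D^2h_K(v_i,v_j'))|\leq\mathcal M(q)\prod_{i=1}^k|v_i|_q|v_i'|_q,\qquad\int_Q\mathcal M\,dq\leq C,
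\end{equation}
where $\mathcal M$ is the sum of the absolute values of the $k\times k$ minors of $M$.

Consider the following vectors of $L$. The first is $\ell_1=a_1\wedge\dots\wedge a_d=T^{-1}\partial_t\Psi$. The identity
\[
\Psi=Tt\,\ell_1+(l\cdot\partial_l+x'\cdot\partial_{x'}+z\cdot\partial_z+u\cdot\partial_u+y'\cdot\partial_{y'})\Psi
\]
shows that $|\ell_1|_q^2\leq CT^{-2}$. Next come the $d(b-d)$ vectors
\[
\partial_{p_{ij}}(a_1\wedge\dots\wedge a_d)=\frac1{Tt}\big(\partial_{p_{ij}}\Psi-Tz_i\,\partial_{u_j}\Psi\big),
\]
which satisfy $|\bullet|_q^2\leq CT^{-1}$. Last come the derivatives of $\Psi$ in the variables $l$ and $x'$, which satisfy $|\bullet|_q^2\leq C$. Altogether we obtain bounded vectors $\ell_1,\dots,\ell_k$, which are unitriangular with respect to the standard basis of $L$ up to order and signs. Hence
\[
\ell_1\wedge\dots\wedge\ell_k=\pm\theta,\qquad|\ell_i|^2_q\leq C\delta_i,\qquad\delta_i\geq T^{-2},\qquad\prod_i\delta_i=T^{-2-d(b-d)}.
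\]
Together with $\partial_z\Psi$, $T\partial_u\Psi$, and $\partial_{y'}\Psi$, they form a bounded basis of $V^*$ of determinant $\pm1$. It follows that
\[
|v|_q^2\leq CT|v|^2\quad\text{for all }v\in V^*,\qquad|\det D\Psi|\leq CT^{1+d(b-d)-(b-d)}.
\]

\emph{Step 3: proof of \eqref{eq:dyadic}.} The tensor field $X_1\cdots X_j(\zeta_T\,\theta\otimes\theta)$ is a linear combination, with coefficients independent of $T$, of terms $\zeta'\,A\theta\otimes A'\theta$. Here $\zeta'$ arises from $\zeta_T$ by applying $j_0$ linear vector fields, $A$ and $A'$ are products of $j_1$ and $j_2$ of the $X_i$, and $j_0+j_1+j_2\leq j$.

Now $\zeta_T$ is a fixed compactly supported smooth function of $y$, $x\wedge y$, $x'$, $y'$, and $x/T$. These are polynomials of degree at most two. Linear vector fields preserve the space of such polynomials, and each such polynomial is $O(T^2)$ on $\spt\zeta_T$. By the chain rule, $|\zeta'|\leq CT^{2j_0}$.

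Further, $A\theta$ is a sum of wedge products obtained from $\ell_1\wedge\dots\wedge\ell_k$ by replacing at most $j_1$ factors by other bounded vectors, and similarly for $A'\theta$. Each replacement changes a bound $C\sqrt{\delta_i}$ in \eqref{eq:CB} to $C\sqrt T\leq CT^2\sqrt{\delta_i}$. Therefore
\[
\int_{\Psi(Q)}|\langle\zeta'A\theta\otimes A'\theta,\wedge^kD^2h_K\rangle|\,d\xi\leq CT^{2j}\,T^{-2-d(b-d)}\,T^{1+d(b-d)-(b-d)}=CT^{2j-\rho}.
\]

\emph{Step 4: summation.} Note that $\rho\geq2$. Let $s\in I_\rho$ and $r=\lfloor s\rfloor$, so that $2r<\rho$ and $2s\leq\rho$. By \eqref{eq:dyadic}, the series $\phi_0+\sum_T\phi_T$ converges in $\Val_k^r$. By monotone convergence, its sum extends $\phi$. If $s>r$, then for $\psi=X_1\cdots X_r\sum_T\phi_T$ and $|X|\leq1$ we obtain
\[
\|\Delta_X\psi\|\leq C\sum_TT^{-2(s-r)}\min(1,T^2|X|)\leq C|X|^{s-r}.
\]
Thus $\phi\in\Val^s_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:linear}(ii)]
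If $\rho\geq2$, apply Proposition \ref{prop:example} with $d=1$, $b=\rho$, $b'=k-\rho$, and $b''=n-k-\rho$. The maps \eqref{eq:shear} then form a one-parameter group.

If $\rho=1$, take a linear surjection $P:V\to\R^k$ and $\phi(K)=\vol_k(PK)$. On bounded families of convex bodies, the volume is Lipschitz with respect to the Hausdorff metric. So the orbit map of $\phi$ is locally Lipschitz. Moreover $\phi$ is fixed by $e^{tX}$ for every $X=w\otimes\eta\in\calO$ with $Pw=0$.
\end{proof}

\section{Valuations with hyperbolic symmetry}\label{s:hyperbolic}

\subsection{The double form of a valuation}

Let $\mathcal F=\wedge^mV\otimes\wedge^mV\otimes\C$. Through the first factor, we regard $\mathcal F$-valued functions on $V^*$ as $m$-forms with values in $\wedge^mV\otimes\C$. The operators $d$ and $\iota_\xi$ refer to this factor. Given a basis $e_1,\dots,e_n$ of $V$, which we may take to be orthonormal, we write $U_{IJ}$ for the coefficient of $e_I\otimes e_J$. Homogeneous generalized functions on $V^*\setminus\{0\}$ can be restricted to the hyperplanes $\{\xi_l=\pm1\}$, which we call charts, and are determined by these restrictions.

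\begin{Lemma}\label{lem:U}
The assignment $U(\psi_A)=\wedge^mD^2h_A$ extends to a continuous linear map $U$ from $\Val_k$ to the $\mathcal F$-valued generalized functions on $V^*\setminus\{0\}$. It has the following properties.
\begin{enumerate}
\item $U(\psi)$ is symmetric and homogeneous of degree $-m$, and $\iota_\xi U(\psi)=0$, $dU(\psi)=0$.
\item $U(g\psi)(\xi)=|\det g|^{-1}g\cdot U(\psi)(\xi\circ g)$.
\item $U$ is injective, and $\psi$ is smooth if $U(\psi)$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
For smooth $1$-homogeneous functions $f_i$ we have \cite[Section 5.3]{Sch}
\begin{equation}\label{eq:mixed}
\bar\psi_A(f_1,\dots,f_k)=\frac1n\int_{S^{n-1}}f_1\,\mathsf D(D^2f_2,\dots,D^2f_k,D^2h_A[m]),
\end{equation}
where $\mathsf D$ is the mixed discriminant of the Hessians restricted to the tangent space of the sphere. The integrand is linear in $\wedge^mD^2h_A$. If $f_1$ is supported in $\{\xi_n>0\}$, central projection turns \eqref{eq:mixed} into the same integral over the chart $\{\xi_n=1\}=\R^{n-1}$, formed with the Hessians of the restricted functions. We identify compactly supported functions on this chart with their $1$-homogeneous extensions by zero.

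Let $f,\vartheta\in C_c^\infty(\R^{n-1})$ with $\vartheta=1$ near $\spt f$, and let $w_2,\dots,w_k\in\R^{n-1}$. Put
\begin{equation}\label{eq:waves}
f_1=fe^{-i\langle w_2+\dots+w_k,x\rangle},\qquad f_l=\vartheta e^{i\langle w_l,x\rangle}\quad(2\leq l\leq k).
\end{equation}
On $\spt f$ we have $D^2f_l=-f_l\,w_l\otimes w_l$ for $l\geq2$. So for $\psi=\psi_A$ and $U=\wedge^mD^2h_A$,
\begin{equation}\label{eq:recover}
\bar\psi(f_1,\dots,f_k)=c\sum_{I,J\not\ni n}p_Ip_J\langle U_{IJ},f\rangle,\qquad p=*(w_2\wedge\dots\wedge w_k)\in\wedge^m\R^{n-1},
\end{equation}
where $c\neq0$ depends only on $n$ and $k$.

Let $\mathcal C$ be the complex span of the tensors $p\otimes p$ with $p\in\wedge^m\R^{n-1}$ decomposable. Diagonalizing the Hessian shows that $(U_{IJ})_{I,J\not\ni n}$ takes values in $\mathcal C$. An element of $\mathcal C$ is determined by its scalar products with finitely many fixed tensors $p\otimes p$ that span $\mathcal C$. Hence \eqref{eq:recover} expresses each $\langle U_{IJ},f\rangle$ with $n\notin I\cup J$ as a continuous linear functional of $\psi\in\Val_k$. The remaining components are obtained from the symmetry and from $\iota_\xi U=0$, which reads
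\begin{equation}\label{eq:index_n}
U_{I_0\cup\{n\},J}=\sum_{i<n,\ i\notin I_0}\pm x_i\,U_{I_0\cup\{i\},J}.
\end{equation}
The same applies in the other charts. Since the $\psi_A$ span a dense subspace, $U$ extends as claimed.

It suffices to check (i) and (ii) for $\psi_A$. In this case $\sum_IU_{IJ}d\xi_I=\bigwedge_{j\in J}d(\partial_jh_A)$, which gives (i), and $g\psi_A=|\det g|^{-1}\psi_{gA}$, which gives (ii).

By continuity, \eqref{eq:mixed} expresses $\bar\psi$ through $U(\psi)$ for every $\psi\in\Val_k$. So $U$ is injective. For $K\in\calK^\infty_+$ with $K\subset B$, the integral of $|\wedge^{k-1}D^2h_K|$ over the sphere is bounded by a multiple of the $(k-1)$-st intrinsic volume of $B$. Thus \eqref{eq:mixed} gives $\|\psi\|\leq C\sup_{S^{n-1}}|U(\psi)|$ whenever $U(\psi)$ is continuous. Consequently the continuous elements in the image of $U$ form a Banach space in the supremum norm, on which $U^{-1}$ is bounded. If $U(\psi)$ is smooth, then $g\mapsto U(g\psi)$ is a smooth map into this space by (ii), and so $\psi$ is smooth.
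\end{proof}

For $a=\diag(r_1,\dots,r_n)$ with positive entries we write
\[
r_I=\prod_{i\in I}r_i,\qquad\mu_{IJ}(a)=\frac{\sqrt{r_Ir_J}}{\det a}.
\]
The next estimate refines Lemma \ref{lem:growth}. Its point is that the exponent of $\kappa(a)$ does not depend on $k$.

\begin{Proposition}\label{prop:key}
Let $0<r_1\leq\dots\leq r_n$ and $f\in C_c^\infty(\R^{n-1})$. In the charts $\{\xi_n=\pm1\}$,
\[
|\langle U_{IJ}(a\psi),f\rangle|\leq C\,\kappa(a)\,\mu_{IJ}(a)\,\|\psi\|,\qquad\psi\in\Val_k,
\]
where $C$ does not depend on $a$ or $\psi$.
\end{Proposition}

\begin{proof}
Both sides are homogeneous of degree $-k$ in $a$, so let $r_1=1$. It suffices to treat the chart $\xi_n=1$. Fix $v_2,\dots,v_k\in\R^{n-1}$ and use \eqref{eq:waves} with $w_l=\diag(\sqrt{r_1},\dots,\sqrt{r_{n-1}})v_l$. Let $F$ be the real or imaginary part of one of $f_1,\dots,f_k$. It is supported in a fixed cube $(-\lambda,\lambda)^{n-1}$ and satisfies $|F|\leq C$ and $|\partial_i\partial_jF|\leq C\sqrt{r_ir_j}$. The convex body
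\[
K'=C_1\sum_{i<n}r_i\operatorname{conv}\{2te_i-t^2e_n:|t|\leq\lambda\}
\]
satisfies $h_{K'}(x,1)=C_1\sum_ir_ix_i^2$ on this cube. For a large $C_1$ independent of $a$, the function $h_{K'}+F$ is locally convex on $V^*\setminus\{0\}$. Hence it is the support function of a convex body $K$. Since $1\leq r_i\leq r_n$, both $K$ and $K'$ lie in $C\,aB$. On bodies contained in a fixed multiple of $aB$, the valuation $a\psi$ is bounded by $C\|\psi\|$. So \eqref{eq:polarization} gives $|\overline{a\psi}(f_1,\dots,f_k)|\leq C\|\psi\|$.

Let $p^0=*(v_2\wedge\dots\wedge v_k)$. The vector $p$ in \eqref{eq:recover} has components $p_I=p_I^0\sqrt{\det a/(r_nr_I)}$. Therefore
\[
\Big|\sum_{I,J\not\ni n}p^0_Ip^0_J\,\frac{\langle U_{IJ}(a\psi),f\rangle}{r_n\,\mu_{IJ}(a)}\Big|\leq C\|\psi\|.
\]
The matrix formed by these fractions lies in $\mathcal C$, because $\mathcal C$ is $\GL_{n-1}(\R)$-invariant. Letting $p^0\otimes p^0$ run through a fixed finite spanning set of $\mathcal C$, we obtain the claim for $n\notin I\cup J$. The other cases follow from \eqref{eq:index_n}, since replacing the index $n$ by a smaller one does not increase $\mu_{IJ}(a)$.
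\end{proof}

\begin{Corollary}\label{cor:mautner}
Let $a$ be as in Proposition \ref{prop:key} with $\kappa=\kappa(a)>1$. Let $0<s\leq1$, $N=\lfloor s\rfloor+1$, and $\phi\in\Val_k^s$. Assume that $\|a^{-j}\phi\|_s$ grows at most polynomially as $j\to+\infty$. Let $U^-$ be the vector of all components $U_{IJ}(\phi)$ with $\mu_{IJ}(a)<\kappa^{s-1}$. Then
\[
(\xi_n\partial_1+\mathcal N)^NU^-=0\quad\text{on }\{\xi_n\neq0\}
\]
for a constant nilpotent matrix $\mathcal N$. In particular, a power of $\partial_1$ annihilates $U^-$ on this set. If $s=1$ and $a\phi=\phi$, the components with $\mu_{IJ}(a)=1$ may be included in $U^-$.
\end{Corollary}

\begin{proof}
Let $X=e_n\otimes e_1^*$. Then $\Delta^N_{tX}\phi=a^j\Delta^N_{t\kappa^{-j}X}a^{-j}\phi$. By Proposition \ref{prop:key} and \eqref{eq:differences}, for fixed $t$ and large $j$,
\[
|\langle U_{IJ}(\Delta^N_{tX}\phi),f\rangle|\leq C\big(\kappa^{1-s}\mu_{IJ}(a)\big)^j\|a^{-j}\phi\|_s.
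\]
If $s=1$ and $a\phi=\phi$, we gain a factor $o(1)$. So for the indices in question, $U_{IJ}(\Delta_{tX}^N\phi)=0$ on $\{\xi_n\neq0\}$.

By Lemma \ref{lem:U}(ii), $U(e^{tX}\phi)(\xi)=e^{tX}\cdot U(\phi)(\xi+t\xi_ne_1^*)$. The action of $X$ on $\mathcal F$ is nilpotent and increases $\mu_{IJ}(a)$. It therefore induces a nilpotent map $\mathcal N$ on the quotient of $\mathcal F$ in which $U^-$ takes its values. Divide by $t^N$ and let $t\to0$ to obtain the equation. Since $\xi_n\partial_1$ commutes with $\mathcal N$, a power of $\xi_n\partial_1$ annihilates $U^-$ as well.
\end{proof}

\subsection{Continuously differentiable valuations}

\begin{Lemma}\label{lem:vanishing}
Let $\phi\in\Val_k^1$ and $u=U_{IJ}(\phi)$. If a power of $\partial_1$ annihilates $u$ on $\{\xi_n\neq0\}$, then $u=0$.
\end{Lemma}

\begin{proof}
Take any chart, and split its coordinates in any way as $(x,x')\in\R^d\times\R^{n-1-d}$ with $d\geq1$. Put $e=\min(d,m)\geq1$. We claim that for every test function $f$,
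\begin{equation}\label{eq:scaling}
y(\epsilon):=\langle u(\epsilon x,x'),f\rangle=o(\epsilon^{-e})\qquad\text{as }\epsilon\to0.
\end{equation}
To prove this we may renumber, so that the chart is $\xi_n=1$ and $x=(\xi_1,\dots,\xi_d)$. Let $a=\diag(\epsilon,\dots,\epsilon,1,\dots,1)$ with $d$ entries equal to $\epsilon$. By Lemma \ref{lem:U}(ii) and Proposition \ref{prop:key}, for all $\psi\in\Val_k$ and all $I',J'$,
\[
|\langle U_{I'J'}(\psi)(\epsilon x,x'),f\rangle|\leq C\epsilon^{-1}(r_{I'}r_{J'})^{-1/2}\|\psi\|\leq C\epsilon^{-1-e}\|\psi\|.
\]
For $\psi=\psi_A$ the left-hand side is bounded. By density, it is $o(\epsilon^{-1-e})$ for every $\psi\in\Val_k$. By Lemma \ref{lem:U}(ii), $\partial_iu$ is in our chart a linear combination of components of $U(\phi)$ and of $U(X_i\phi)$, where $X_i=e_n\otimes e_i^*$. Hence
\[
y'(\epsilon)=\sum_{i\leq d}\langle(\partial_iu)(\epsilon x,x'),x_if\rangle=o(\epsilon^{-1-e}),
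\]
and integration gives \eqref{eq:scaling}.

Return to the original numbering. On $\{\xi_n\neq0\}$ we have a finite sum $u=\sum_l\xi_1^lu_l(\xi_2,\dots,\xi_n)$, where $u_l$ is homogeneous of degree $-m-l$. Apply \eqref{eq:scaling} in the chart $\xi_1=1$, with $d=n-1$ and $f$ supported in $\{\xi_n\neq0\}$. We get $\sum_l\epsilon^{-m-l}\langle u_l,f\rangle=o(\epsilon^{-m})$, so all $u_l$ vanish.

Thus $u$ is supported in $\{\xi_n=0\}$. Apply \eqref{eq:scaling} in a chart $\xi_l=\pm1$, $l<n$, with $d=1$ and $x=\xi_n$. Locally $u$ is a finite sum $\sum_j\delta^{(j)}(x)\otimes v_j(x')$, so $\epsilon y(\epsilon)$ is a polynomial in $1/\epsilon$. It tends to zero as $\epsilon\to0$, hence it vanishes. In particular $\langle u,f\rangle=y(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:linear}(iii)]
Let $g\phi=\phi\neq0$ with $\phi\in\Val_k^1$, and put $U=U(\phi)$. Write $g=ag'=g'a$, where $a$ is diagonalizable with positive eigenvalues and all eigenvalues of $g'$ have modulus one. The norms of the powers of $g'$ grow at most polynomially. Hence so does $\|a^j\phi\|_1=\|(g')^{-j}\phi\|_1$ as $j\to\pm\infty$. If $a$ is scalar, this forces $a=1$ by homogeneity, and we are done. Suppose that $a$ is not scalar, and work in an eigenbasis.

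Apply Corollary \ref{cor:mautner} and Lemma \ref{lem:vanishing} to $a$, and then to $a^{-1}$ with the order of the basis reversed. We find that $U_{IJ}=0$ unless $\mu_{IJ}(a)=1$. So each $a^t$, $t\in\R$, acts on the values of $U$ by a scalar. Applying $a^{-t}$ to the identity $\iota_\xi U=0$ therefore gives $\iota_{a^t\xi}U=0$, and thus $\iota_{(\log a)\xi}U=0$. Since $dU=0$, Cartan's formula shows that the $m$-form $U$ is invariant under the flow $\xi\mapsto a^t\xi$. Together with the symmetry of $U$, this yields
\[
r_IU_{IJ}(a\xi)=U_{IJ}(\xi)=r_JU_{IJ}(a\xi).
\]
So $r_I=r_J=\det a$ whenever $U_{IJ}\neq0$. By Lemma \ref{lem:U}(ii), $U(a\phi)=U$, and hence $a\phi=\phi$. The last part of Corollary \ref{cor:mautner} now applies, and Lemma \ref{lem:vanishing} shows that the components with $\mu_{IJ}(a)=1$ vanish too. Thus $\phi=0$, a contradiction.
\end{proof}

\section{Existence of bi-invariant valuations}\label{s:groups}

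\subsection{General Lie groups}

\begin{proof}[Proof of Theorem \ref{mthm:groups}]
If $G$ has a bi-invariant metric, then the $(n-1)$-st intrinsic volume is smooth, non-obvious, and bi-invariant. Conversely, let $s\in S(G)\setminus I_{\lfloor n/2\rfloor}$. Then $\Ad_G$ fixes a non-zero element of $\Val_k^s(\g)$ for some $1\leq k\leq n-1$, and $s\notin I_{\min(k,n-k)}$. By Theorem \ref{mthm:linear}(i), $\Ad_G$ lies in a compact group. So it preserves a scalar product on $\g$, which gives a bi-invariant metric.

For the last statement, let $k=\lfloor n/2\rfloor$. The proof of Theorem \ref{mthm:linear}(ii) provides a unipotent $u\neq1$ and a non-zero $u$-invariant valuation that lies in $\Val_k^s(\R^n)$ for all $s\in I_k$. Let $G=\R^n\rtimes\mathbb Z$, where $\mathbb Z$ acts by the powers of $u$. Then $\Ad_G=\{u^j\}$ is unbounded, so $G$ has no bi-invariant metric. As $\g$ is abelian, Lemma \ref{lem:lift}(i) shows that $S(G)\supset I_k$.
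\end{proof}

\subsection{Simple Lie algebras}

In this subsection $G$ is connected and $\g$ is simple and non-compact. Let $H$ be the coroot of a restricted root of maximal length. The eigenspaces of $\ad H$ form a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$, in which $\g_{\pm2}$ are the root spaces of this root and of its negative. Every non-zero element of $\g_2$ or $\g_{-2}$ belongs to an $\mathfrak{sl}_2$-triple with neutral element $H$ \cite[Proposition 6.52]{Kna}. Weights will always be eigenvalues of $H$, and $\mathcal F$ is formed with $V=\g$.

Since $\g$ is an irreducible $G$-module, a matrix coefficient $g\mapsto\xi(\Ad_gw)$ with $\xi\neq0$ and $w\neq0$ does not vanish identically. Being analytic, it is non-zero on a dense open subset of $G$.

\begin{Lemma}\label{lem:weights}
Let $\xi\in\g^*$, $w\in\g$, and $\Theta\in\mathcal F$ be non-zero. Assume that $\Theta$ is symmetric and that $\iota_\xi\Theta=0$ and $w\wedge\Theta=0$. Then the $G$-module $M$ generated by $\Theta$ has a weight $\leq-4$.
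\end{Lemma}

\begin{proof}
The weights of $M$ are symmetric about zero, so it suffices to find a weight $\geq4$. Moving $(\xi,w,\Theta)$ by a generic element of $G$, we may assume that $\xi$ and $w$ have non-zero components of weight $2$. The components of top weight of $\xi$, $w$, and $\Theta$ satisfy the same relations. We may therefore assume that $w\in\g_2$, that $\xi$ vanishes on all $\g_i$ with $i\neq-2$, and that $\Theta\in M$ is a weight vector.

The space $\g_{-2}$ is abelian, so the quadratic form $F\mapsto\xi([F,[F,w]])$ on it has the polarization $\xi([F,[F',w]])$. For $F'$ with $[w,F']=H$ this equals $-2\xi(F)$, so the form is not zero. Hence there is an $\mathfrak{sl}_2$-triple $(E,H,F)$ with $\xi((\ad F)^2w)\neq0$. The element $E\in\g_2$ annihilates $w$ and $\xi$. Replacing $\Theta$ by its last non-zero image under a power of $E$, we may also assume that $E\Theta=0$.

Both $H$ and $E$ act on $W=\ker\xi/\R w$, whose graded pieces are $W_{-2}=\g_{-2}\cap\ker\xi$, $W_2=\g_2/\R w$, and $W_i=\g_i$ for $|i|\leq1$. The map $E:W_{-1}\to W_1$ is bijective. The preimage of $\R w$ under the bijection $(\ad E)^2:\g_{-2}\to\g_2$ is spanned by $(\ad F)^2w\notin\ker\xi$. So $E^2:W_{-2}\to W_2$ is bijective too. Consequently the action of $E$ and $H$ extends to a representation of $\mathfrak{sl}_2$ on $W$.

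The relations satisfied by $\Theta$ say that it lies in $(w\wedge\wedge^{m-1}W)^{\otimes2}\otimes\C$. It thus corresponds to a non-zero weight vector in $(\wedge^{m-1}W)^{\otimes2}\otimes\C$ that is annihilated by $E$ and whose weight is smaller by $4$. Such a vector has non-negative weight, so $\Theta$ has weight at least $4$.
\end{proof}

\begin{Proposition}\label{prop:simple}
If $s>\frac12$, then every $\Ad_G$-invariant $\phi\in\Val^s_k(\g)$ vanishes.
\end{Proposition}

\begin{proof}
We may assume $s<1$. We will show that $U=U(\phi)$ is smooth. Let $a=e^{\ad H}$, written in an eigenbasis with increasing eigenvalues. Then $\det a=1$ and $\kappa(a)=e^4$. If $e_I\otimes e_J$ has weight $\leq-4$, then $\mu_{IJ}(a)\leq e^{-2}<\kappa(a)^{s-1}$. So the vector $U^-=\pr U$ of Corollary \ref{cor:mautner} contains all components of weight $\leq-4$. It satisfies the first order equation $(\xi_n\partial_1+\mathcal N)\pr U=0$ on $\{\xi_n\neq0\}$. By invariance, $U$ also satisfies all $G$-translates of this equation. The principal symbol of a translate at a point $\xi\in\g^*\setminus\{0\}$ and a covector $w\in\g\setminus\{0\}$ is
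\[
\Theta\mapsto(g\xi)_n\,(gw)_1\pr(g\Theta),
\]
and this translate holds near $\xi$ if $(g\xi)_n\neq0$.

Fix $(\xi,w)$. For $g$ in a dense subset of $G$ we have $(g\xi)_n(gw)_1\neq0$. To the corresponding equations add $\iota_\xi U=0$, $dU=0$, and the symmetry of $U$. Let $\Theta$ lie in the common kernel of the principal symbols. Then $\Theta$ is symmetric, $\iota_\xi\Theta=0$, and $w\wedge\Theta=0$. By continuity, $\pr(g\Theta)=0$ for all $g\in G$, so the module generated by $\Theta$ has no weight $\leq-4$. Lemma \ref{lem:weights} gives $\Theta=0$.

Finitely many of the equations already have trivial common kernel. After differentiating those of order zero, they form a first order system with injective principal symbol at $(\xi,w)$. By microlocal elliptic regularity (see \cite[Section 8.3]{Ho}), $(\xi,w)$ is not in the wave front set of $U$. Hence $U$ is smooth, and so is $\phi$ by Lemma \ref{lem:U}(iii). Since $\Ad_G$ is unbounded, Theorem \ref{mthm:linear}(i) gives $\phi=0$.
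\end{proof}

\subsection{Connected Lie groups}

\begin{proof}[Proof of Theorem \ref{mthm:connected}]
As $G$ is connected, we may fix an $\Ad_G$-invariant orientation of $\g$.

(i) Proposition \ref{prop:simple} gives $S(G)\subset[0,\frac12]$. For the converse we use the indefinite surface area of \cite{AF,BF17}. Let $q$ be the quadratic form on $\g^*$ dual to the Killing form, let $f=\sqrt{|q|}$, and put $\psi(K)=\int_{S^{n-1}}f\,dS_{n-1}(K,\bullet)$. Then $\psi\neq0$, and $g\psi$ is given in the same way by the function $|\det g|^{-1}f(\xi\circ g)$. As $f$ is $\frac12$-H\"older on the sphere, $\psi\in\Val^{1/2}_{n-1}(\g)$.

The differential $df:\p_+(\g^*)\to\g$ is equivariant and integrable, so $\omega=\iota_{df}\vol$ is an invariant generalized form. We have $\psi=[[0,\omega]]$. Indeed, for a smooth $1$-homogeneous function this is Euler's identity, and $f$ is a limit of such functions both uniformly and in $W^{1,1}(S^{n-1})$. Now apply Lemma \ref{lem:lift}(ii).

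(ii) If $\g$ is compact simple, then $G$ has a bi-invariant metric. If $\g$ is not simple, take a maximal proper ideal $\mathfrak a$. Then $\mathfrak a\neq0$, and $\g/\mathfrak a$ is simple or one-dimensional. So $G$ preserves a volume form $\theta$ on $\g/\mathfrak a$. With $P:\g\to\g/\mathfrak a$ the projection, the valuation
\[
\psi(K)=\vol(PK)=\int_{\g/\mathfrak a}\chi(K\cap P^{-1}v)\,dv
\]
is $\Ad_G$-invariant. Its orbit map is locally Lipschitz, as in the proof of Theorem \ref{mthm:linear}(ii). The current $\tau_\psi$ is the integral of the conormal bundles of the fibers of $P$. Up to sign, it is thus the product of $P^*\theta$ and the current of integration over $\p_+(\mathfrak a^\perp)$. Since $P$ is a homomorphism and $\theta$ has top degree, $\partial^*P^*\theta=0$. Lemma \ref{lem:lift}(i) gives $S(G)\supset[0,1)$. If $G$ has exponential growth, then $1\notin S(G)$ by Theorem \ref{mthm:linear}(iii).

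(iii) Let $v\in\R^b\subset\g$ be non-zero. The operator $\ad v$ annihilates $\R^b$ and maps $\mathfrak{so}(b)$ onto $v^\perp$, so it has square zero and rank $b-1$. For $g_j=\Ad_{\exp jv}=1+j\ad v$ it follows that $\kappa(g_j)\geq j^2/C$ and $\|\wedge^kg_j^{\pm1}\|\leq Cj^{b-1}$. Thus $\kappa_k(g_j)\leq C\kappa(g_j)^{b-1}$ for all $k$. Proposition \ref{prop:proper}, applied to the constant sequence given by a symbol, shows that $S(G)\subset I_{b-1}$.

For $b=2$ the converse is contained in (ii), so let $b\geq3$. We have $\g^*=\wedge^2\R^b\oplus\R^b$. In the coadjoint action, rotations act in the natural way and translations act by the maps \eqref{eq:shear}. Hence the valuation $\phi$ of \eqref{eq:example} with $d=2$ and $b'=b''=0$ is $\Ad_G$-invariant. By Proposition \ref{prop:example}, it lies in $\Val^s_k(\g)$ for all $s\in I_{b-1}$.

It remains to lift $\phi$ to $G$. The summand $\phi_T$ comes from the form $\zeta_T\,\theta\wedge dy_1\wedge\dots\wedge dy_b$. Let $\nu$ be the pull-back of the volume form of $S^{b-1}$ under $(x,y)\mapsto y/|y|$. Integration along rays gives $\phi_T=[[0,\pm f_T\,\theta\wedge\nu]]$, with a sign independent of $T$, where
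\[
f_T(\xi)=\int_0^\infty\zeta_T(t\xi/|y|)\,t^{b-1}dt\geq0.
\]
The same holds for $\phi_0$. The function $f=f_0+\sum_Tf_T$ is bounded and invariant. The form $\nu$ is invariant, and it is integrable on $\p_+(\g^*)$ because it is $O(|y|^{1-b})$. So the forms converge in $L^1$, and $\phi=[[0,\pm f\,\theta\wedge\nu]]$. Lemma \ref{lem:lift}(ii) completes the proof.
\end{proof}

\end{document}
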